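\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}

\title{A Short Analysis of Kernel Rounding for\\ Generalized Min Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the \emph{generalized min sum set cover} (GMSSC) problem: order the vertices of a hypergraph so as to minimize the sum, over all hyperedges $h$, of the position at which the $k_h$-th vertex of $h$ appears. Bansal, Batra, Farhadi and Tetali \cite{BBFT} proved that GMSSC has a $4.642$-approximation.

\medskip

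We give a short, self-contained proof of their theorem, with the slightly better ratio $4.623$. The algorithm is theirs. The main step of their analysis, a non-linear program that locates the worst fractional solution, is replaced by one application of Jensen's inequality. The required tail bound for Bernoulli sums is proved from first principles, and the ratio comes out in closed form.
\end{abstract}

\section{Introduction}

An instance of \textbf{generalized min sum set cover (GMSSC)} is a hypergraph $(V,E)$ together with an integer requirement $1\le k_h\le |h|$ for each hyperedge $h\in E$. The \emph{cover time} $\cov_\sigma(h)$ of $h$ in an ordering $\sigma$ of $V$ is the length of the shortest prefix of $\sigma$ that contains $k_h$ vertices of $h$. We seek an ordering of minimum cost $\sum_h \cov_\sigma(h)$. When all requirements equal $1$ this is \emph{min sum set cover}, for which Feige, Lov\'asz and Tetali \cite{FLT} showed that $4$ is the best ratio achievable in polynomial time, unless P${}={}$NP.

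The general problem is due to Azar, Gamzu and Yin \cite{AGY}, who gave a logarithmic approximation. Bansal, Gupta and Krishnaswamy \cite{BGK} obtained the ratio $485$ from an LP with knapsack cover inequalities. Skutella and Williamson \cite{SW} lowered it to $28$, and Im, Sviridenko and van der Zwaan \cite{ISV} to $12.4$. Bansal, Batra, Farhadi and Tetali \cite{BBFT} then reached $4.642$ by passing the LP solution through a kernel before rounding it. Recently, Bhangale and Zhang \cite{BZ} improved the analysis of that algorithm to $4.509$, and Sheng, Xu and Zhang \cite{SXZ} attained the optimal ratio $4$ with a new rounding scheme. The last three results all have long analyses.

\subsection{Our results and techniques}

We give a short proof of the main theorem of \cite{BBFT}, in the following form.

\begin{theorem}\label{thm:main}
GMSSC can be approximated in polynomial time within the factor
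\[
\rho=\frac{23\sqrt e+10/e}{9}<4.623,
\]
and in particular within $4.642$.
\end{theorem}

As in \cite{BBFT}, we bound the expected cover time of each hyperedge in a random ordering against its LP cost. The algorithm is easily made deterministic (see the end of Section~\ref{sec:gmssc}).

\medskip
\noindent\textbf{Our approach.}
The LP spreads the cover time of a hyperedge over many slots, and pays the mean $c$ of this distribution. Most of the work in \cite{BBFT} goes into finding the distribution on which the rounding does worst. This is posed as a non-linear program, reduced to extreme points with two atoms, and settled by a case analysis that ends in a second-derivative argument.

We observe that the worst distribution never has to be found. A unit of LP mass in slot $s$ has grown under the kernel to at least $2\ln(t/s)$ by time $t$. This is also true, trivially, when $s>t$. As the bound is convex in $s$, \emph{every} distribution with mean $c$ has grown to at least $2\ln(t/c)$, at every time $t$ (Lemma~\ref{lem:jensen}). From then on the analysis sees the distribution only through the number $c$.

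\medskip
\noindent\textbf{Analysis.}
It remains to integrate a tail bound, and we use the following one.

\begin{theorem}\label{thm:tail}
Let $r$ be a positive integer, let $\gamma\ge1$, and let $S$ be a finite sum of independent Bernoulli variables with $\E[S]\ge\gamma r$. Then
\[
\Pr[S<r]\le P(\gamma):=\max\Bigl\{e^{-\gamma},\ \frac{\gamma}{2}\,e^{2-2\gamma}\Bigr\}.
\]
\end{theorem}

The two terms correspond to $r=1$ and $r\ge2$. In \cite{BBFT} both cases are covered by the single function $e^{-\gamma}(e/2)^{\exp(1-\gamma)}$, which takes an induction on $r$ and an appendix of calculus to establish. Keeping the cases apart lets us compare Poisson probabilities term by term.

\subsection{Other Related Works}

Several parts of our proof come from \cite{BBFT}: the algorithm, the use of the knapsack cover inequality for the vertices that are certain to be scheduled, the counting argument in Lemma~\ref{lem:final}, and the passage to a Poisson variable. We reprove all that we use. Jensen's inequality also occurs in \cite{BBFT}, but only inside one case, after the reduction to two atoms. Our contribution is to apply it at the outset, which removes that reduction and all its cases, and to pair it with Theorem~\ref{thm:tail}.

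The two later papers prove better ratios, which we do not recover, by adding to the machinery. The analysis in \cite{BZ} extends the extreme point argument to more constraints and tracks the residual requirement of a hyperedge over time. The one in \cite{SXZ} uses a second kernel, a non-linear deadline for each vertex, and a potential function carried across the deadlines.

Knapsack cover inequalities are due to Carr et al.\ \cite{CFLP}, and $\alpha$-point rounding comes from scheduling; see \cite{HSSW}. The three facts behind Theorem~\ref{thm:tail} are classical, and we include their proofs to keep the argument complete. They concern the mode of a Bernoulli sum \cite{Darroch,Samuels}, its comparison with the Poisson distribution \cite{Hoeffding}, and the Poisson median \cite{Teicher}.

\subsection{Organization}

Section~\ref{sec:framework} gives the LP and the algorithm. Section~\ref{sec:gmssc} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:tail}, which is proved in Section~\ref{sec:tail}.

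\section{The Basic Framework}\label{sec:framework}

Let $n=|V|$. In this section and the next, $s$ and $j$ are positive integers, while $t$ is a positive real number.

\medskip
\noindent\textbf{LP relaxation.}
We use the LP of \cite{BGK}, written as follows. For each slot $s\le n$, the variable $x_{v,s}\ge0$ indicates that vertex $v$ is placed in slot $s$, and $x_{h,s}\ge0$ indicates that hyperedge $h$ has cover time $s$. For a vertex or hyperedge $i$, write $x_{i,\le j}=\sum_{s\le\min(j,n)}x_{i,s}$. The LP cost of $h$ is $c_x(h)=\sum_s s\,x_{h,s}$, and we minimize $\sum_h c_x(h)$ subject to
\begin{align}
\sum_s x_{i,s}&=1 &&\forall\, i\in V\cup E, \label{eq:unit}\\
\sum_{v\in V} x_{v,s}&\le1 &&\forall\, s, \label{eq:pack}\\
\sum_{v\in h\setminus A}x_{v,\le j}&\ge(k_h-|A|)\,x_{h,\le j} &&\forall\, h,\ j,\ A\subseteq h. \label{eq:kc}
\end{align}
Every ordering gives a feasible solution of the same cost, since a prefix that covers $h$ contains at least $k_h-|A|$ vertices of $h\setminus A$. The constraints \eqref{eq:kc} for $j>n$ repeat those for $j=n$. For given $h$ and $j$, the one with least slack has $A=\{v\in h: x_{v,\le j}>x_{h,\le j}\}$. Hence the ellipsoid method solves the LP in polynomial time.

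\medskip
\noindent\textbf{The algorithm.}
Given an optimal solution $x$, define
\[
z_v(t)=\sum_{j\le t}\frac2j\,x_{v,\le j}.
\]
This is the mass of $v$ up to time $t$ under the kernel of \cite{BBFT}, with their parameter $\beta$ set to $2$.

\begin{algorithm}[ht]
\caption{Kernel $\alpha$-point rounding \cite{BBFT}}\label{alg}
\begin{algorithmic}[1]
\State Compute an optimal LP solution $x$.
\For{each $v\in V$ independently}
\State Draw $\alpha_v$ uniformly from $(0,1]$.
\State Let the \emph{tentative time} $\tau_v$ be the least $j$ with $z_v(j)\ge\alpha_v$.
\EndFor
\State \Return the ordering $\sigma$ of $V$ by non-decreasing $\tau_v$, with ties broken in any fixed order.
\end{algorithmic}
\end{algorithm}

By \eqref{eq:unit} we have $z_v(2n)\ge\sum_{n<j\le 2n}2/j\ge1$. So $\tau_v\le2n$, and the algorithm runs in polynomial time. For every real $t>0$,
\begin{equation}\label{eq:load}
\Pr[\tau_v\le t]=\min\{1,z_v(t)\}
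\qquad\text{and}\qquad
\sum_{v\in V}z_v(t)\le2t,
\end{equation}
where the inequality holds because $\sum_v x_{v,\le j}\le j$ by \eqref{eq:pack}.

\section{Generalized Min Sum Set Cover}\label{sec:gmssc}

Fix a hyperedge $h$, and write $k=k_h$ and $c=c_x(h)$. We will show that $\E[\cov_\sigma(h)]\le\rho c$. The covering constraints enter only through the next lemma.

\begin{lemma}\label{lem:jensen}
For every $t>0$ and every $A\subseteq h$ with $|A|<k$,
\[
\sum_{v\in h\setminus A}z_v(t)\ge(k-|A|)\cdot2\ln\frac tc .
\]
\end{lemma}

\begin{proof}
For every $s$ we have $\sum_{j:\,s\le j\le t}1/j\ge\ln(t/s)$. Indeed, if $s\le t$ the sum is at least $\int_s^{\lfloor t\rfloor+1}du/u$, and otherwise the logarithm is negative. Therefore
\[
\sum_{j\le t}\frac{x_{h,\le j}}{j}
=\sum_{s=1}^n x_{h,s}\sum_{j:\,s\le j\le t}\frac1j
\ \ge\ \sum_{s=1}^n x_{h,s}\ln\frac ts
\ \ge\ \ln\frac tc .
\]
The last step is Jensen's inequality, as $(x_{h,s})_s$ is a probability distribution with mean $c$. Now multiply \eqref{eq:kc} by $2/j$ and sum over $j\le t$.
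\end{proof}

Let $\tau_h$ be the $k$-th smallest of the times $\tau_v$, $v\in h$, and define
\[
T=\max\{\tau_h,\ c\sqrt e\}.
\]
Here $c\sqrt e$ is the time at which $2\ln(t/c)$ reaches $1$. We deduce Theorem~\ref{thm:main} from two lemmas about $T$.

\begin{lemma}\label{lem:tentative}
For every $\gamma\ge1$, \ $\Pr[T>ce^{\gamma/2}]\le P(\gamma)$.
\end{lemma}

\begin{lemma}\label{lem:final}
$\E[\cov_\sigma(h)]\le2\,\E[T]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tentative}]
Let $t=ce^{\gamma/2}$. As $t\ge c\sqrt e$, we have $T>t$ exactly when fewer than $k$ vertices of $h$ have $\tau_v\le t$. Every vertex of $A=\{v\in h:z_v(t)\ge1\}$ has $\tau_v\le t$, so we may assume that $r=k-|A|$ is positive. Let $S$ count the vertices of $h\setminus A$ with $\tau_v\le t$. By \eqref{eq:load}, $S$ is a sum of independent Bernoulli variables with means $z_v(t)$, and so $\E[S]\ge\gamma r$ by Lemma~\ref{lem:jensen}. Theorem~\ref{thm:tail} gives $\Pr[T>t]=\Pr[S<r]\le P(\gamma)$.
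\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:final}]
The shortest prefix of $\sigma$ that covers $h$ consists of exactly $k$ vertices of $h$ and some vertices $v\notin h$, each with $\tau_v\le\tau_h\le T$. Condition on $(\alpha_v)_{v\in h}$. This fixes $T$ and does not affect the tentative times of the vertices outside $h$. Since $T\ge c\sqrt e$, Lemma~\ref{lem:jensen} with $A=\emptyset$ gives $k\le\sum_{v\in h}z_v(T)$. By \eqref{eq:load}, the conditional expectation of $\cov_\sigma(h)$ is thus at most
\[
k+\sum_{v\notin h}z_v(T)\le\sum_{v\in V}z_v(T)\le2T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas and the substitution $t=ce^{\gamma/2}$ give
\[
\E[\cov_\sigma(h)]\le 2c\sqrt e+2\int_{c\sqrt e}^\infty\Pr[T>t]\,dt
\le c\Bigl(2\sqrt e+\int_1^\infty P(\gamma)\,e^{\gamma/2}\,d\gamma\Bigr).
\]
The second term in the definition of $P$, divided by the first, is $\frac\gamma2e^{2-\gamma}$. This decreases on $[1,\infty)$ and equals $1$ at $\gamma=2$. So the factor multiplying $c$ is
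\[
2\sqrt e+\int_1^2\frac\gamma2\,e^{2-3\gamma/2}\,d\gamma+\int_2^\infty e^{-\gamma/2}\,d\gamma
=2\sqrt e+\Bigl(\frac{5\sqrt e}{9}-\frac{8}{9e}\Bigr)+\frac2e=\rho=4.6221\ldots,
\]
where the first integrand has antiderivative $-(\frac\gamma3+\frac29)e^{2-3\gamma/2}$. Summing over $h$, the expected cost of $\sigma$ is at most $\rho$ times the LP optimum.
\end{proof}

\noindent\emph{Remark.}
The method of conditional expectations makes the algorithm deterministic. The cover time of $h$ is the number of vertices $v$ that are preceded by fewer than $k_h$ vertices of $h$. Given $\tau_v$, which takes at most $2n$ values, the number of these predecessors is a sum of independent Bernoulli variables with known means. So the expected cost can be computed by dynamic programming, also after some tentative times have been fixed.

\section{A Tail Bound for Bernoulli Sums}\label{sec:tail}

We now prove Theorem~\ref{thm:tail}. A \emph{Bernoulli sum} is a finite sum of independent Bernoulli variables, and $\Poi(\mu)$ is a Poisson variable with mean $\mu$. We first show that the probabilities of a Bernoulli sum do not decrease up to its mean, and use this to pass to the Poisson case.

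\begin{claim}[\cite{Darroch,Samuels}]\label{cl:mode}
If $W$ is a Bernoulli sum and $j$ is an integer with $0\le j\le\E[W]$, then $\Pr[W=j-1]\le\Pr[W=j]$.
\end{claim}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $p_i$ be the mean of the $i$-th term of $W$, and let $W_i$ be the sum of the other terms. As $\E[W_i]\ge j-1$, the induction hypothesis gives
\[
\Pr[W=j-1]=(1-p_i)\Pr[W_i=j-1]+p_i\Pr[W_i=j-2]\le\Pr[W_i=j-1].
\]
Counting the terms that equal $1$ on the event $W=j$, we obtain
\[
j\Pr[W=j]=\sum_ip_i\Pr[W_i=j-1]\ge\E[W]\Pr[W=j-1]\ge j\Pr[W=j-1].\qedhere
\]
\end{proof}

\begin{lemma}[\cite{Hoeffding}]\label{lem:poisson}
If $S$ is a Bernoulli sum with mean $\mu$ and $r\le\mu$ is a positive integer, then $\Pr[S<r]\le\Pr[\Poi(\mu)<r]$.
\end{lemma}

\begin{proof}
Take a term of $S$ with mean $p$, and let $W$ be the sum of the others. Replace this term by the sum of two independent Bernoulli variables with mean $p/2$ each. In the distribution of the term, this moves probability $p^2/4$ from $1$ to $0$, and the same amount from $1$ to $2$. So $\Pr[S<r]$ changes by
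\[
\frac{p^2}{4}\bigl(\Pr[W=r-1]-\Pr[W=r-2]\bigr),
\]
which is non-negative by Claim~\ref{cl:mode}, since $\E[W]\ge r-1$. After $m$ rounds of splitting all terms, an original term with mean $p$ has become a binomial variable with parameters $2^m$ and $p/2^m$. This tends to $\Poi(p)$ in distribution as $m\to\infty$, so the whole sum tends to $\Poi(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Lowering the means of the terms cannot decrease $\Pr[S<r]$, so assume that $\E[S]=\gamma r$. For $r=1$, Lemma~\ref{lem:poisson} gives $\Pr[S<1]\le e^{-\gamma}$.

Let $r\ge2$ and $q_j=e^{-r}r^j/j!$. A standard pairing shows that $\sum_{j=0}^{r-1}q_j\le1/2$: for $0\le i<r$, the AM--GM inequality gives
\[
\frac{q_{r-1-i}}{q_{r+i}}=\frac{(r-i)(r-i+1)\cdots(r+i)}{r^{2i+1}}\le1 .
\]
By Lemma~\ref{lem:poisson}, and since $\gamma^j\le\gamma^{r-1}$ for $j<r$,
\[
\Pr[S<r]\le\Pr[\Poi(\gamma r)<r]
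=e^{(1-\gamma)r}\sum_{j=0}^{r-1}\gamma^jq_j
\le\frac{(\gamma e^{1-\gamma})^r}{2\gamma}
\le\frac\gamma2\,e^{2-2\gamma},
\]
where the last step uses $\gamma e^{1-\gamma}\le1$ and $r\ge2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGY}
Y.~Azar, I.~Gamzu, and X.~Yin.
Multiple intents re-ranking.
In \emph{STOC}, 2009.

\bibitem{BBFT}
N.~Bansal, J.~Batra, M.~Farhadi, and P.~Tetali.
Improved approximations for min sum vertex cover and generalized min sum set cover.
In \emph{SODA}, 2021. arXiv:2007.09172.

\bibitem{BGK}
N.~Bansal, A.~Gupta, and R.~Krishnaswamy.
A constant factor approximation algorithm for generalized min-sum set cover.
In \emph{SODA}, 2010.

\bibitem{BZ}
A.~Bhangale and Y.~Zhang.
A 4.509-approximation algorithm for generalized min sum set cover.
In \emph{ICALP}, 2026. arXiv:2605.10031.

\bibitem{CFLP}
R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
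Strengthening integrality gaps for capacitated network design and covering problems.
In \emph{SODA}, 2000.

\bibitem{Darroch}
J.~N. Darroch.
On the distribution of the number of successes in independent trials.
\emph{Ann. Math. Statist.}, 35:1317--1321, 1964.

\bibitem{FLT}
U.~Feige, L.~Lov\'asz, and P.~Tetali.
Approximating min sum set cover.
\emph{Algorithmica}, 40:219--234, 2004.

\bibitem{HSSW}
L.~A. Hall, A.~S. Schulz, D.~B. Shmoys, and J.~Wein.
Scheduling to minimize average completion time: off-line and on-line approximation algorithms.
\emph{Math. Oper. Res.}, 22:513--544, 1997.

\bibitem{Hoeffding}
W.~Hoeffding.
On the distribution of the number of successes in independent trials.
\emph{Ann. Math. Statist.}, 27:713--721, 1956.

\bibitem{ISV}
S.~Im, M.~Sviridenko, and R.~van der Zwaan.
Preemptive and non-preemptive generalized min sum set cover.
\emph{Math. Program.}, 145:377--401, 2014.

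\bibitem{Samuels}
S.~M. Samuels.
On the number of successes in independent trials.
\emph{Ann. Math. Statist.}, 36:1272--1278, 1965.

\bibitem{SXZ}
X.~Sheng, C.~Xu, and R.~Zhang.
A tight 4-approximation for generalized min-sum set cover via bidirectional kernel rounding.
arXiv:2612.46663.

\bibitem{SW}
M.~Skutella and D.~P. Williamson.
A note on the generalized min-sum set cover problem.
\emph{Oper. Res. Lett.}, 39:433--436, 2011.

\bibitem{Teicher}
H.~Teicher.
An inequality on Poisson probabilities.
\emph{Ann. Math. Statist.}, 26:147--149, 1955.

\end{thebibliography}

\end{document}
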